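# A short proof of the correspondence between codensity and coupling-based liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Humeau, Petrişan and Rot construct explicit modalities under which the codensity and coupling-based liftings agree, for functors built from constants, identity, finite powerset and finite distributions by products and coproducts. We give a short proof from the definitions. It uses no distributivity assumption, extension lemma or classification of modalities, and it does not assume the classical Kantorovich–Rubinstein theorem. We also correct three boundary cases of the original statements.

## 1. Background and contribution

Baldan, Bonchi, Kerstan and König [1] asked when the two liftings agree. For real-valued distances, they proved one inequality in general and obtained equality for the standard modalities on the identity, powerset and distribution functors. For quantale-valued Hausdorff distances, see Hofmann and Nora [3].

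Humeau, Petrişan and Rot [4] allow a set of modalities on the codensity side. Their main theorem [4, §§5–7] constructs such a set for every functor in the class above. I know of no other proof of it. Later work [7] treats different examples. The general representation theorems [2, 6] use modalities of higher arity, whereas [4] needs unary ones, and Proposition 2 below shows that this difference is essential.

The proof given here is simpler than that of [4] in three ways.

1. **One invariant carries the induction.** We prove the threshold equivalence (∗) below in place of the equality of liftings. Under products, both of its sides are conjunctions, so the distributivity hypotheses and their case distinctions disappear. The preservation of optimal couplings by products is remarked in [4, §4.3], but is not used there for the product rule.

2. **One retraction settles the powerset case.** The proof in [4] uses an extension lemma, a description of monotone modalities by extremal elements, and a criterion involving sets of maximal elements. We keep the classical nearest-neighbour coupling and apply monotonicity once.

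3. **The distribution case is proved directly.** The proof in [4] imports the Kantorovich–Rubinstein theorem, with attainment of both optima. We use the nearest-neighbour argument again, with prices added. The prices come from a quadratic penalty, an idea of Korman, McCann and Seis [5]. Penalising only one marginal makes the argument short and accommodates infinite distances.

The product and coproduct modalities are those of [4], and Step 1 is the standard easy inequality. Section 3 contains the whole proof. Section 4 derives the variants stated in [4], and Section 5 gives counterexamples.

## 2. Definitions and theorem

Let $V$ be a commutative quantale whose unit is $\top$. Its Euclidean distance $e$ is characterised by
$$v\le e(a,b)\iff v\otimes a\le b\ \text{ and }\ v\otimes b\le a .$$
In particular, $e(a,a)=\top$ and $e(a,\top)=a$.

The quantale $[0,M]$, for $0<M\le\infty$, has the reversed order and truncated addition. There $e(a,b)=|a-b|$, with $|\infty-\infty|=0$.

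A *pseudometric* is a symmetric map $d:X\times X\to V$ with $d(x,x)=\top$ and $d(x,y)\otimes d(y,z)\le d(x,z)$. A *test* is a morphism $(X,d)\to(V,e)$, that is, a map $f$ with
$$d(x,y)\otimes f(x)\le f(y)\quad\text{for all }x,y.$$
Constants are tests. By the triangle inequality, so is the distance to a subset $T$,
$$d_T(x)=\bigvee_{y\in T}d(x,y).$$

A *modality* for a set functor $F$ is a map $\tau:FV\to V$. For $t\in FX$ and $p:X\to V$, write $\tau_t(p)=\tau(Fp(t))$. The modality is *well-behaved* if:

- **(W1)** $p\le q$ implies $\tau_t(p)\le\tau_t(q)$;
- **(W2)** $\tau_t(p)\otimes\tau_t(q)\le\tau_t(p\otimes q)$;
- **(W3)** $\tau^{-1}(\top)$ is the image of $F\{\top\}$ in $FV$.

A *coupling* of $s,t\in FX$ is an element $c\in F(X\times X)$ with $F\pi_1(c)=s$ and $F\pi_2(c)=t$. Its *value* is $\tau_c(d)$. The coupling-based lifting along $\tau$ and the codensity lifting along a set $\Gamma$ of modalities are
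$$W_\tau(s,t)=\bigvee_{c\text{ coupling}}\tau_c(d),\qquad 
K_\Gamma(s,t)=\bigwedge_{\gamma\in\Gamma,\ f\text{ test}}e\big(\gamma_s(f),\gamma_t(f)\big).$$

For well-behaved $\tau$, the triple $(F,\tau,\Gamma)$ is a *correspondence* if $W_\tau=K_\Gamma$ for every $(X,d)$. It is a *duality* if moreover $\Gamma=\{\tau\}$. In [4], $F$ is also required to preserve weak pullbacks. This is standard for all the functors below, and we never use it.

Call the triple *exact* if, for all $(X,d)$, all $s,t\in FX$ and all $v\ne\bot$,
$$v\le K_\Gamma(s,t)\iff v\le\tau_c(d)\ \text{ for some coupling }c\text{ of }s,t. \tag{$*$}$$
An exact triple is a correspondence. To see this, take $v=\tau_c(d)$ and then $v=K_\Gamma(s,t)$, noting that the required inequality is trivial when $v=\bot$. This also shows that an optimal coupling exists whenever any coupling does.

Write $P$, $P^+$ and $D$ for the functors of finite subsets, nonempty finite subsets and finitely supported distributions, and $\mathbb E$ for expectation. Call $\varphi:[0,M]\to[0,M]$ *additive* if
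$$\varphi(x+y)=\min(\varphi(x)+\varphi(y),M)\quad\text{whenever }x+y\le M.$$
This includes the notion in [4], whether its sums are read as ordinary or truncated. Call $\varphi$ *linear* if $\varphi(x)=\lambda x$ with $0<\lambda<\infty$.

**Theorem 1.** *Every triple generated by the following rules has a well-behaved modality and is exact. In particular, it is a correspondence.*

- **Identity.** $(\mathrm{Id},\tau,\{\tau\})$, for any $V$ and any well-behaved $\tau$.
- **Sets.** $(P^+,\tau,\{\tau\})$, for totally ordered $V$ and any well-behaved $\tau$.
- **Distributions.** $(D,\varphi\circ\mathbb E,\Gamma)$, for $V=[0,M]$ and any well-behaved additive $\varphi$. Here $\Gamma=\{\varphi\circ\mathbb E\}$ if $\varphi$ is linear, and $\Gamma=\{\varphi(|\mathbb E(\cdot)-r|):r\in[0,M]\}$ otherwise.
- **Products.** From any family $(F_i,\tau_i,\Gamma_i)$, form $\prod_iF_i$ with $\tau=\bigwedge_i\tau_i\circ\pi_i$ and $\Gamma=\bigcup_i\{\gamma\circ\pi_i:\gamma\in\Gamma_i\}$.
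- **Coproducts.** From any family $(F_i,\tau_i,\Gamma_i)$, form $\coprod_iF_i$ with $\tau=[\tau_i]_i$. The set $\Gamma$ consists of all $\gamma\in\Gamma_i$, extended by $\top$ to the other summands, and the indicators $\chi_i$, equal to $\top$ on summand $i$ and to $\bot$ elsewhere.

The empty product is the constant functor $1$, so these rules generate every constant functor $A=\coprod_A1$. They also generate $P=1+P^+$ with any well-behaved modality, since (W3) forces $\tau(\emptyset)=\top$. Thus Theorem 1 covers the grammars of [4], with arbitrary products and coproducts:
$$F::=A\mid \mathrm{Id}_\tau\mid P_\tau\mid D_{\varphi\circ\mathbb E}\mid\textstyle\prod F_i\mid\coprod F_i .$$
As in [4], $P$ is allowed when $V$ is totally ordered, and $D$ when $V=[0,M]$. For polynomial functors, no hypothesis on $V$ remains.

## 3. Proof of Theorem 1

### Step 1. Every coupling bounds every test

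Let $\tau$ be well-behaved, $c$ a coupling of $s,t$, and $f$ a test. Since $d\otimes f\pi_1\le f\pi_2$, conditions (W2) and (W1) give
$$\tau_c(d)\otimes\tau_s(f)=\tau_c(d)\otimes\tau_c(f\pi_1)\le\tau_c(f\pi_2)=\tau_t(f).$$
The same holds with $s$ and $t$ exchanged, so $\tau_c(d)\le K_{\{\tau\}}(s,t)$.

To prove that $(F,\tau,\{\tau\})$ is exact, it therefore suffices to find, for each $s,t$, one coupling with $K_{\{\tau\}}(s,t)\le\tau_c(d)$.

### Step 2. Points and sets

For the identity functor, the test $d_{\{y\}}$ gives
$$K_{\{\tau\}}(x,y)\le e\big(\tau(d(x,y)),\top\big)=\tau(d(x,y)),$$
which is the value of the coupling $(x,y)$.

Now let $V$ be totally ordered and $S,T\in P^+X$. Pair each point of $S$ with a nearest point of $T$, meaning one that maximises $d$, and each point of $T$ with a nearest point of $S$. These pairs form a coupling $C\subseteq S\times T$, and
$$U:=d[C]=d_T[S]\cup d_S[T].$$
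By symmetry, assume that $\min U\in d_T[S]$.

Let $r:U\to V$ fix $d_T[S]$ and send every other element to $\min U$. Then $r$ lies below the inclusion $U\hookrightarrow V$ and has image $d_T[S]$. So (W1) gives $\tau(d_T[S])\le\tau(U)$. Since $d_T[T]=\{\top\}$, the test $d_T$ yields
$$K_{\{\tau\}}(S,T)\le e\big(\tau(d_T[S]),\top\big)=\tau(d_T[S])\le\tau(U)=\tau_C(d).$$

### Step 3. Distributions

*In this step, inequalities refer to the usual order on the reals.*

Expectation is monotone and subadditive, and $\mathbb E_\mu p=0$ exactly when $p$ vanishes on the support of $\mu$. So $\mathbb E$ is well-behaved. These properties survive composition with a well-behaved $\varphi$.

Fix $\mu,\nu\in DX$ and put $k=\sup_f|\mathbb E_\mu f-\mathbb E_\nu f|$, where $f$ ranges over tests. We construct a coupling $c$ with $\mathbb E_cd\le k$. If $k=\infty$, the product distribution will do, so assume $k<\infty$.

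Let $Z$ be the union of the two supports. Let $Q$ be the set of distributions on $\{(x,y)\in Z^2:d(x,y)<\infty\}$ with first marginal $\mu$. It is compact, and it contains the diagonal copy of $\mu$. Write $c'$ for the second marginal of $c$. Given $n\ge1$, choose $c\in Q$ minimising
$$\mathbb E_cd+\tfrac n2\|c'-\nu\|^2,$$
where the norm is the Euclidean norm on $\mathbb R^Z$. Define prices $h$ on $Z$ and a priced distance $f$ on $X$ by
$$h=n(c'-\nu),\qquad f(x)=\min_{z\in Z}\big(d(x,z)+h(z)\big).$$
The function $f-\min h$ takes values in $[0,M]$ and is a test by the triangle inequality. Also $f\le h$ on $Z$.

The plan $c$ sends mass only to nearest points for this priced distance:
$$c(x,y)>0\ \Longrightarrow\ f(x)=d(x,y)+h(y).$$
Otherwise, move mass $\varepsilon$ from $(x,y)$ to $(x,z)$, where $z$ attains $f(x)$. The objective changes by $\varepsilon\big(f(x)-d(x,y)-h(y)\big)+n\varepsilon^2$, which is negative for small $\varepsilon>0$. Consequently,
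$$k\ \ge\ \mathbb E_\mu f-\mathbb E_\nu f\ \ge\ \mathbb E_cd+\mathbb E_{c'}h-\mathbb E_\nu h\ =\ \mathbb E_cd+n\|c'-\nu\|^2 .$$
Let $n\to\infty$. Any cluster point $c\in Q$ of these minimisers has $c'=\nu$ and $\mathbb E_cd\le k$.

Together with Step 1, this shows that the least value of a coupling under $\varphi\circ\mathbb E$ is $\varphi(k)$. It remains to check that $K_\Gamma(\mu,\nu)=\varphi(k)$. For linear $\varphi$, this is immediate.

For the other additive $\varphi$, monotonicity and subadditivity give
$$\big|\varphi(|a-r|)-\varphi(|b-r|)\big|\le\varphi(|a-b|),$$
with equality at $r=b$. Hence $K_\Gamma(\mu,\nu)=\sup_f\varphi(|\mathbb E_\mu f-\mathbb E_\nu f|)$. This equals $\varphi(k)$ because $\varphi$ is left-continuous. Indeed, additivity gives $\varphi(x-x/m)\ge(1-1/m)\varphi(x)$ for finite $x$ and integers $m\ge2$. If $M=\infty$, it also gives $\varphi(m)=m\varphi(1)\to\infty$.

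### Step 4. Products and coproducts

Conditions (W1)–(W3) pass to both constructions componentwise. For (W2) on products, use $(\bigwedge a_i)\otimes(\bigwedge b_i)\le\bigwedge(a_i\otimes b_i)$.

In a product, a coupling is a family of couplings, and its value is the meet of their values. Also $K_\Gamma(s,t)=\bigwedge_iK_{\Gamma_i}(s_i,t_i)$. So each side of (∗) holds precisely when it holds in every coordinate.

In a coproduct, suppose first that $s,t$ lie in the same summand $i$. Their couplings are those of $F_i$, and the modalities not coming from $\Gamma_i$ contribute $\top$. So (∗) reduces to (∗) for $F_i$. If $s,t$ lie in different summands, they have no coupling, and an indicator gives $K_\Gamma(s,t)\le e(\top,\bot)=\bot$. Both sides of (∗) are then false. ∎

## 4. The variants stated in [4]

**Composite functors.** The grammars in [4, §7] are also written with $P\circ G$ and $D\circ G$, where $G\cong\coprod_{i\in I}G_i$ and each $G_i$ is $1$ or $\mathrm{Id}$. Splitting a set, or conditioning a distribution, along the summands gives natural isomorphisms
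$$PG\cong\coprod_{J\in PI}\ \prod_{i\in J}P^+G_i,\qquad 
DG\cong\coprod_{p\in DI}\ \prod_{i\in\operatorname{supp}p}DG_i .$$
Since $P^+1\cong D1\cong1$, Theorem 1 covers these functors.

**Arbitrary correspondences as components.** The descriptions of couplings and tests in Step 4 do not use exactness.

For coproducts, they show that $W$ and $K$ restrict to the liftings of the summands and equal $\bot$ across summands. So coproducts of correspondences are correspondences. Conversely, restricting any $\tau$ and $\Gamma$ to a summand restricts both liftings, so a correspondence on a coproduct restricts to one on each summand. Reassembling these gives the same $\tau$, and hence the same lifting.

For a product of correspondences, let $C_i$ be the set of values of couplings of $s_i,t_i$. Step 4 gives
$$K=\bigwedge_i\bigvee C_i,\qquad W=\bigvee_{(v_i)\in\prod C_i}\ \bigwedge_iv_i .$$
Their equality is the relevant distributive law in each of these cases:

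- $V$ is completely distributive;
- there are finitely many factors and $V$ is join-infinite distributive;
- there are finitely many factors, each $C_i$ is finite, and $V$ is distributive.

A fourth case claimed in [4] is false, as shown in §5(c).

**Duality for $P$.** The indicators for $P=1+P^+$ matter only when exactly one of the two sets is empty. For $T\neq\emptyset$, monotonicity and the constant test $\bot$ give
$$K_{\{\tau\}}(\emptyset,T)=\bigwedge_f\tau(f[T])=\tau(\{\bot\}),\qquad W_\tau(\emptyset,T)=\bot. \tag{1}$$
So a duality on $P^+$ extends to $P$ if and only if $\tau(\{\bot\})=\bot$.

**Sets over other quantales.** For any $V$ and nonempty finite $S,T$, the tests $d_T$ and $d_S$ give
$$K_{\{\tau\}}(S,T)\le\tau(d_T[S])\wedge\tau(d_S[T]). \tag{2}$$
The hypothesis of [4, Prop. 33] says that the right side is the value of a particular coupling: the pairs whose distance is maximal in their row or column. Duality on nonempty sets then follows from Step 1.

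If $\tau=\bigwedge$ and $V$ is distributive, the right side of (2) expands into the join of the values of the couplings
$$\{(x,a(x)):x\in S\}\cup\{(b(y),y):y\in T\},\qquad a:S\to T,\quad b:T\to S.$$
With (1), this proves the duality $(P,\bigwedge,\{\bigwedge\})$ of [4, Cor. 35], using only finite distributivity.

## 5. Counterexamples

Three auxiliary statements in [4] are too strong as printed. The first two explain why Theorem 1 sometimes uses additional modalities. None of the corrections removes a functor or a coupling modality from the grammars.

**(a) The empty set.** Corollary 34 of [4] asserts duality on $P$ for every well-behaved $\tau$ over a totally ordered quantale. For $\tau=\frac12\max$ on $[0,1]$, equation (1) gives $K_{\{\tau\}}(\emptyset,T)=\frac12$ but $W_\tau(\emptyset,T)=1$.

**(b) Nonlinear additive maps.** Proposition 37 of [4] asserts duality for every well-behaved additive $\varphi$. Take $M=\infty$, with $\varphi(0)=0$ and $\varphi(x)=\infty$ for $x>0$. Let $\mu\ne\nu$ have full support on two points at distance $1$. Then $W_{\varphi\circ\mathbb E}(\mu,\nu)=\infty$. But $\mathbb E_\mu f$ and $\mathbb E_\nu f$ vanish for the same tests, so $K_{\{\varphi\circ\mathbb E\}}(\mu,\nu)=0$.

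**(c) Infinite products.** Proposition 22(1) of [4] asserts the product rule when coupling sets are finite and $V$ is meet-infinite distributive. Let $V$ be the measure algebra of an infinite sequence of fair coin tosses, with $\otimes=\wedge$. It is a complete Boolean algebra, so it is meet-infinite distributive. Let $a_i$ be the event that toss $i$ is heads.

Take countably many copies of the duality $(P,\bigwedge,\{\bigwedge\})$. In the space $(V,e)$, put $S_i=\{\bot,\top\}$ and $T_i=\{a_i,\neg a_i\}$. The two bijections $S_i\to T_i$ have values $a_i$ and $\neg a_i$. Hence $K=\top$ in each factor, and so in the product. However, every coupling of $S_i,T_i$ pairs $\top$ with $a_i$ or $\neg a_i$, so its value lies below one of these. The value of a coupling in the product therefore lies below an event prescribing every toss. Thus $W=\bot$.

In [4], this case is invoked for polynomial functors, which Theorem 1 covers over every quantale.

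Finally, Theorem 1 cannot be extended to all coupling-based liftings. In [4, §9] it is asked whether $\mathrm{Id}\times\mathrm{Id}$ with the modality $\otimes$ belongs to a correspondence. The answer is negative.

**Proposition 2.** *For $V=[0,M]$, no set $\Gamma$ of modalities makes $(\mathrm{Id}\times\mathrm{Id},\otimes,\Gamma)$ a correspondence.*

*Proof.* We use the usual order on the reals. Suppose that $K_\Gamma=W_\otimes$. The identity is a test on $(V,e)$, so every $\gamma\in\Gamma$ satisfies
$$|\gamma(a,b)-\gamma(a',b')|\le|a-a'|+|b-b'|.$$
Give $X=\{0,1,2,3\}$ the metric of a four-cycle with finite edge length $\delta>0$, where $4\delta\le M$. For $s=(0,1)$ and $t=(2,3)$, we have $W_\otimes(s,t)=4\delta$.

A test that takes the value $\infty$ is constant and contributes $0$. For any other test $f$, put $u=f(0)-f(2)$ and $w=f(1)-f(3)$. Then
$$u+w=(f(0)-f(3))+(f(1)-f(2)),\qquad u-w=(f(0)-f(1))+(f(3)-f(2)).$$
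Each bracket is a difference along an edge, so $|u|+|w|=\max(|u+w|,|u-w|)\le2\delta$. Hence $K_\Gamma(s,t)\le2\delta<4\delta$, a contradiction. ∎
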